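\documentclass[a4paper,12pt]{article}
\usepackage[scale={.75,.78}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Fence patrolling is strongly NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given $k$ mobile agents with maximum speeds $v_1, \dots, v_k$, how long a line segment can they patrol if no point may be left alone for more than one unit of time? Since Czyzowicz et al.\ posed this question in 2011, several simple answers have been conjectured and refuted. We show that no efficiently computable answer exists unless $\mathrm{P} = \mathrm{NP}$: deciding whether a given length can be patrolled is NP-hard, even when the length and the speeds are integers bounded by a polynomial in~$k$. The same assumption rules out a fully polynomial-time approximation scheme.
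\end{abstract}

\section{Introduction}

In \emph{fence patrolling}, introduced by Czyzowicz et al.~\cite{CGKK}, agents of different speeds share the task of watching a line segment. If each agent goes back and forth in a piece of its own, they patrol the length $(v_1 + \dots + v_k)/2$, which is at least half of the optimum. Czyzowicz et al.\ conjectured that this \emph{partition-based strategy} is optimal. Kawamura and Kobayashi~\cite{KK} confirmed this for three agents and refuted it for six. The largest known ratio of the patrolled length to the total speed then rose from their $21/41$ to $25/48$~\cite{CDG,DGT} and to $2/3$~\cite{KS}, until Haeupler et al.~\cite{HKMPP} showed that the best ratio for $k$ agents is $1 - \Theta(1/\sqrt{k})$.

These results describe the most favourable speeds. The original question was what can be done with \emph{given} speeds, and here much less is known. Kawamura and Soejima~\cite{KS} approximate the optimum to any precision by an exhaustive search. To our knowledge, no hardness result has been published, so the optimum might still have been given by a formula or by a manageable family of strategies. In this paper we show that computing it is strongly NP-hard.

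\paragraph{Formal description of the problem.}
The fence is an interval $[0, l]$. A \emph{strategy} assigns to the $i$th agent a $v_i$-Lipschitz function from $[0, \infty)$ to $[0, l]$, its position over time. Agents may pass each other. We call $W(t) = [t - 1/2, t + 1/2]$ the \emph{window} centred at~$t$, and say that an agent \emph{covers} $(x, t)$ if it visits $x$ during $W(t)$. A strategy \emph{patrols} the fence if every $(x, t) \in [0, l] \times [1/2, \infty)$ is covered. The set of pairs covered by an agent is closed, so the half-open windows of~\cite{KK} give the same patrollable lengths. If a length can be patrolled, so can every smaller one, and multiplying all speeds by a constant multiplies the patrollable lengths by that constant.

\begin{theorem}\label{thm:main}
Given positive integers $v_1, \dots, v_k$ and $l$, all bounded by a polynomial in~$k$, it is NP-hard to distinguish the case where agents with these speeds can patrol a fence of length $l$ from the case where they cannot patrol one of length $l - 1$.
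\end{theorem}

An approximation with relative error below $1/l$ separates the two cases. Thus,

\begin{corollary}
Unless $\mathrm{P} = \mathrm{NP}$, the maximum length that given agents can patrol has neither a pseudo-polynomial-time algorithm nor a fully polynomial-time approximation scheme.
\end{corollary}

\paragraph{The idea of the proof.}
An instance is just a list of numbers. It has no graph or deadlines from which to build gadgets, so all structure must be forced by the speeds. We use fast, medium and slow agents. In the intended strategy, the fast agents work in blocks of three and miss thin triangular regions at the ends of each block. At each junction of blocks, a team of slower agents covers these regions with nothing to spare (Section~\ref{sec:yes}). Forming the teams amounts to solving a numerical matching problem. The main work is to show that every strategy for nearly the same length must divide the agents in this way (Section~\ref{sec:no}).

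\section{The reduction}\label{sec:reduction}

In \textsc{Numerical Matching with Target Sums}, we are given positive integers $\alpha_i$, $\beta_i$, $\gamma_i$ ($i = 1, \dots, m$), and asked for a \emph{matching}, that is, permutations $\pi$, $\rho$ with $\alpha_{\pi(i)} + \beta_{\rho(i)} = \gamma_i$ for all~$i$. This problem is strongly NP-complete~\cite[Problem SP17]{GJ}. We may therefore assume that the largest input number $U$ is polynomial in $m$. We also assume that $m \geq 2$ and $\sum_i (\alpha_i + \beta_i) = \sum_i \gamma_i$.

Let $K$ be a sufficiently large absolute constant, and put
\[
N = K m^2 U, \qquad V = N^6, \qquad h = N^5, \qquad \varepsilon = h/V = 1/N .
\]
The \emph{capacity} of an agent of speed $v$ is the number $e$ defined by
\begin{equation}\label{eq:capacity}
\frac{1}{e} = \frac{1}{v} + \frac{1}{V} .
\end{equation}
A capacity $e < V$ determines the speed $v = eV/(V - e)$. Our agents are:
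\begin{itemize}
\item $3m$ \emph{fast} agents of speed $V$;
\item $m + 1$ \emph{medium} agents, namely the \emph{leader}, of capacity $h$, and one agent of capacity $h - N^3 - N - \gamma_i$ for each $i$;
\item $2m$ \emph{slow} agents, of capacities $N^3 + \alpha_i$ and $N + \beta_i$.
\end{itemize}
The medium and slow agents are called \emph{helpers}. Their total capacity is $(m + 1)h$. A \emph{team} is a set of helpers that has total capacity $h$ and contains exactly one medium agent.

\begin{lemma}\label{lem:teams}
The helpers can be partitioned into teams if and only if there is a matching. Every team consists either of the leader alone, or of three agents, one from each of the other three lists of capacities.
\end{lemma}

\begin{proof}
The leader's team has no room for anyone else. In any other team the slow agents have total capacity $N^3 + N + \gamma_i$ for some $i$. This is less than $2N^3$ and more than $m(N + U)$, so exactly one of them has a capacity of the form $N^3 + \alpha_j$. The remainder $N + \gamma_i - \alpha_j$ lies strictly between $0$ and $2N$, so it is a single capacity $N + \beta_{j'}$. Three such agents form a team exactly when $\alpha_j + \beta_{j'} = \gamma_i$.
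\end{proof}

Let $l^* = 3mV/2 + mh$ and $\eta = 1/(2V)$. The next two sections prove the following.

\begin{theorem}\label{thm:yes}
If the helpers can be partitioned into teams, the agents can patrol a fence of length $l^*$.
\end{theorem}

\begin{theorem}\label{thm:no}
If the agents can patrol a fence of length $l^* - \eta$, the helpers can be partitioned into teams.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Q = 8mV^2$, replace each speed $v$ by $\lceil Qv \rceil$, and let $l = Ql^*$. These are integers polynomial in $m$. Since $v \geq 1$, the new speed lies between $Qv$ and $(Q + 1)v$. If there is a matching, the length $l$ can thus be patrolled. If not, every patrollable length is at most $(Q + 1)(l^* - \eta) \leq l - Q\eta + l^* < l - 1$, because $Q\eta = 4mV$ and $l^* \leq 2mV$.
\end{proof}

\section{Teams yield a strategy}\label{sec:yes}

We divide the fence into $m$ \emph{blocks} of length $3V/2 + h$. Each block gets three fast agents, and each of the $m + 1$ endpoints of blocks gets a team. This layout comes from the nine-agent example in~\cite{KK} and its extension in~\cite{CDG,DGT}. The motion inside a block is different: the fast agents repeat themselves about every four time units rather than three, which allows a team to work at its full capacity on both sides. All agents have period $P = 4 + 4\varepsilon$.

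\subsection{Three fast agents}

Write $A = V/2$ and identify the block with $[0, 3A + h]$. In the table below, the entries in column $u$ say that the agent turns around at the given position at time $u + \kappa\varepsilon$.
\[
\footnotesize
\begin{array}{cl|cccccccc}
\multicolumn{2}{c|}{u} & 0 & 1/2 & 1 & 3/2 & 2 & 5/2 & 3 & 7/2 \\ \hline
1 & \kappa & 0 & 1 & 2 & 2 & 2 & 2 & 2 & 3 \\
  & \text{position} & 0 & A + h & 0 & A & 0 & A & 0 & A + h \\ \hline
2 & \kappa & 1 & 1 & 1 & 2 & 2 & 2 & 3 & 4 \\
  & \text{position} & 2A + h & A + h & 2A + h & A & 2A & A & 2A + h & A \\ \hline
3 & \kappa & 1 & 1 & 1 & 1 & 2 & 3 & 4 & 5 \\
  & \text{position} & 2A + h & 3A + h & 2A + h & 3A + h & 2A & 3A + h & 2A & 3A + h
\end{array}
\]
Each leg, including the one into the next period, has either length $A$ and duration $1/2$, or length $A + h$ and duration $1/2 + \varepsilon$. So the agents always move at speed $V$.

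\begin{lemma}\label{lem:block}
These three agents patrol $[h, 3A]$. Agent~$1$ is at the left end of the block at the times
\begin{equation}\label{eq:ends}
0, \quad \pm(1 + 2\varepsilon), \quad 2 + 2\varepsilon \pmod{P},
\end{equation}
and agent~$3$ is at the right end at the same times shifted by $5/2 + 3\varepsilon$.
\end{lemma}

\begin{proof}
The second sentence is read off the table. A point of $[(j - 1)A + h, jA]$ is crossed by agent~$j$ on every leg and lies within $A$ of all its turning points, so it is visited with gaps at most~$1$. A point $2A + yh$ with $0 \leq y \leq 1$ is visited by agent $2$ or $3$ at the times $u + \kappa\varepsilon$ for
\begin{align*}
(u, \kappa) = {} & (0, y),\ (0, 2 - y),\ (1, 2 - y),\ (2, 2 - y), \\
& (2, 2 + y),\ (3, 2 + y),\ (3, 4 + y),\ (4, 4 + y).
\end{align*}
The list spans one period, and each gap in it is either exactly $1$ or at most $2\varepsilon$. The point $A + yh$ is visited by agent $1$ or $2$ at the same times shifted by $1/2$.
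\end{proof}

\subsection{A team at a junction}

Let each block follow the table with a delay of $1/2 + \varepsilon$ relative to its left neighbour. Consider a junction of two blocks and take it as the origin. By Lemma~\ref{lem:block}, we can choose the origin of time so that the block on the right reaches the junction at the times~\eqref{eq:ends}, and the block on the left reaches it $P/2$ later. The team has to complete the patrol of $[-h, h]$.

Let the team consist of $a_1, \dots, a_q$, where $q \in \{1, 3\}$, with decreasing speeds $w_1, \dots, w_q$ and capacities $e_1, \dots, e_q$. Put $x_i = e_i + \dots + e_q$, so that $x_1 = h$ and $x_{q+1} = 0$. By Lemma~\ref{lem:teams} and the choice of capacities, $x_{i+1} \leq \varepsilon e_i$ for every $i$.

Agent $a_i$ waits at $x_i$ from time $0$ to time $x_i/V$, and then goes to the origin at full speed. By~\eqref{eq:capacity} it arrives at time $x_i/e_i = 1 + x_{i+1}/e_i \leq 1 + \varepsilon$. It waits there until time $1 + \varepsilon = P/4$. We extend this motion by $a_i(-t) = a_i(t)$ and $a_i(t + P/2) = -a_i(t)$.

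By these symmetries, it suffices to consider a point $x \in [0, h]$, say $x_{i+1} \leq x \leq x_i$. A fast agent visits $x$ at the times~\eqref{eq:ends} plus or minus $x/V$. The only gaps that may exceed $1$ are the one from $x/V$ to $1 + 2\varepsilon - x/V$ and its mirror image in time. Agent $a_i$ passes $x$ at time
\[
\tau = \frac{x_i}{V} + \frac{x_i - x}{w_i} = \frac{x}{V} + \frac{x_i - x}{e_i} \in \Bigl[ \frac{x}{V}, \frac{x}{V} + 1 \Bigr].
\]
If $i = 1$, then $\tau \geq \varepsilon + (h - x)/V = 2\varepsilon - x/V$, so the fast agent is back by time $\tau + 1$. If $i > 1$, then $a_{i-1}$ passes $x_i$ at time $1 + x_i/V$. Being faster than $a_i$, it passes $x$ at some time in $[1, \tau + 1]$, and the fast agent is back by time $1 + 2\varepsilon \leq 2$. In both cases no gap longer than $1$ remains.

The teams at the two ends of the fence move in the same way, except that they wait at the endpoint instead of leaving the fence. This proves Theorem~\ref{thm:yes}.

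\section{A strategy yields teams}\label{sec:no}

We begin with a bound on what helpers can cover (Section~\ref{sec:triangle}) and apply it to the regions missed by the fast agents (Section~\ref{sec:holes}). A rough analysis then locates the medium agents (Section~\ref{sec:medium}), and an exact one locates the slow agents (Section~\ref{sec:slow}).

\subsection{Covering a triangle}\label{sec:triangle}

The first assertion of the next lemma is a local version of the upper bound of Haeupler et al.~\cite{HKMPP}, and is proved by their method of tracking an uncovered point while agents are added one at a time. The second assertion describes the case of near equality.

\begin{lemma}\label{lem:triangle}
Consider agents whose capacities are at least $1$ and sum to $E$, and whose speeds sum to at most $V/100$. Suppose that, for some $d > 0$, they cover the triangle
\[
\Delta = \{\, (x, t) : x_0 < x < x_0 + d - V |t - t_0| \,\}
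\]
with \emph{base} $x_0$ and \emph{tip} $(x_0 + d, t_0)$. Then $d \leq E$. Moreover, $d \leq E - 1/V$ if
\begin{enumerate}
\item[(a)] one of the agents stays out of $[x_0, x_0 + d]$ during $[t_0 - 1, t_0 + 1]$, or
\item[(b)] the agents cover both $(x_0, t_0 - 1/4)$ and $(x_0, t_0 + 1/4)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t_0 = 0$ and measure positions by $y = x_0 + d - x$. Write $C(y, t)$ for the open cone $\{(y', t') : y' - y > V|t' - t|\}$, so that $\Delta$ is the part $y < d$ of $C(0, 0)$. An agent of speed $v \leq V$ that is at $y$ at time $s$ covers no point of $C(y', t')$ if
\begin{equation}\label{eq:free}
y' - y \geq v \bigl( |t' - s| + 1/2 \bigr).
\end{equation}

We maintain an \emph{apex} $(y, t)$ in the closure of $C(0, 0)$ and a set of \emph{used} agents, none of which covers a point of $C(y, t)$. Initially the apex is $(0, 0)$ and no agent is used. As long as $y < d$, the points of $C(y, t)$ near the apex lie in $\Delta$. Hence some unused agent covers points arbitrarily close to the apex, and so the apex itself. Let $v$ and $e$ be its speed and capacity, and let $s \in W(t)$ be a time at which it is at $y$. We mark this agent as used and move the apex to $(y + e, t - e/V)$ if $s \leq t$ (an \emph{early} step), or to $(y + e, t + e/V)$ otherwise (a \emph{late} step). The new cone lies inside the old one. It satisfies~\eqref{eq:free}, because the right-hand side is at most $v(1 - e/V) = e$ if $|s - t| \geq e/V$, and at most $0.51v \leq e$ otherwise.

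The process ends with $y \geq d$, and $y$ is the total capacity of the used agents. So $d \leq E$. Throughout, $|t| \leq E/V \leq 0.01$. In case~(a) one agent is never used, and $d \leq E - 1$.

For (b), let $\lambda = 1/V$ and suppose that $d > E - \lambda$. Then all agents are used. Also, no step can be replaced by one that keeps the invariant and advances $y$ by at least $\lambda$ less, as the process would then go on to show $d \leq E - \lambda$. This has two consequences.

First, $|s - t| > 0.4$ in every step. Otherwise~\eqref{eq:free} would still hold with $0.9e$ in place of $e$.

Second, the steps are all early or all late. Suppose that an early step from $(y, t)$, with an agent of speed $v$ and capacity $e$, is followed by a late step with an agent of speed $v'$ and capacity $e'$ (the opposite order is symmetric). Let the second step end instead at
\[
\Bigl( y + e + e' - \lambda, \;\; t - \frac{e}{V} + \frac{e'}{V} + \frac{\lambda}{v'} \Bigr).
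\]
This point is in the closure of $C(y, t)$, since $\lambda/v' + \lambda/V \leq 2e/V$. It satisfies~\eqref{eq:free} for the second agent, for which the right-hand side is at most $v'(1 - e'/V - \lambda/v') = e' - \lambda$. It also satisfies~\eqref{eq:free} for the first agent: compared with the apex after the first step, the left-hand side has grown by $e' - \lambda$ and the right-hand side by at most $v(e'/V + \lambda/v') \leq (e' + 1)/100$. So we have saved $\lambda$, which is impossible.

By symmetry, let all steps be early. Each agent is then, at some time $s \in [-0.51, -0.39]$, at the position $y$ where its step begins. Since $y + e \leq E$, its distance from the base at that time is $d - y > e - \lambda \geq 0.9v$. Therefore no agent visits the base during $W(-1/4) = [-0.75, 0.25]$, and (b) fails.
\end{proof}

\subsection{Holes left by the fast agents}\label{sec:holes}

For the rest of this section, fix a strategy that patrols a fence of length $l^* - \eta = nV/2 + G$, where
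\[
n = 3m, \qquad G = mh - \eta .
\]
Let $H = 1000m$, and shift time so that the fence is patrolled in all windows centred in $[-2H, 2H]$. The fast agents have equal speeds, so we may exchange their names whenever they meet and assume that their positions satisfy $b_1(t) \leq \dots \leq b_n(t)$.

For $j = 0, \dots, n$, we call the point $jV/2$ \emph{site}~$j$, and measure positions near it by their signed distance from it. In these coordinates, let
\[
r_j(t) = \max_{s \in W(t)} b_j(s) - \frac{jV}{2}, \qquad
\ell_j(t) = \min_{s \in W(t)} b_{j+1}(s) - \frac{jV}{2},
\]
with the conventions $r_0 = 0$ and $\ell_n = G$. These functions are $V$-Lipschitz. The open interval $(r_j(t), \ell_j(t))$, which is empty unless $r_j(t) < \ell_j(t)$, is the \emph{hole} at site~$j$ at time~$t$. No fast agent enters it during $W(t)$, so the helpers visit all of its closure during $W(t)$.

A fast agent moves at most $V/2$ between the centre of a window and any other time in it. Hence, for $1 \leq j \leq n$,
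\begin{equation}\label{eq:half}
b_j(s) - \frac{jV}{2} \leq \ell_{j-1}(s), \qquad b_j(s) - \frac{(j-1)V}{2} \geq r_j(s),
\end{equation}
and therefore
\begin{equation}\label{eq:cell}
r_j(t) \leq \max_{s \in W(t)} \ell_{j-1}(s), \qquad \ell_{j-1}(t) \geq \min_{s \in W(t)} r_j(s).
\end{equation}

Let $S = O(mh)$ be the total speed of the helpers. Note that $S \leq V/100$, so Lemma~\ref{lem:triangle} applies to any set of helpers. A hole has length at most $S$. By~\eqref{eq:cell} and induction from either end, $r_j(t) \leq nS$ and $\ell_j(t) \geq -nS$ for $|t| \leq H$, so a hole lies within $O(m^2 h)$ of its site. During $[-H - 1, H + 1]$ a helper travels only $O(mh)$, whereas the sites are $Nh/2$ apart. Thus each helper meets the closures of such holes at no more than one site. We say that it \emph{belongs} to that site (or to site~$0$ if there is none), and we measure its position from there. Let $s_j$ be the total capacity of the helpers of site $j$, and let $\sigma_j = s_0 + \dots + s_{j-1}$. Then $\sigma_{n+1} = (m + 1)h$.

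We say that a statement holds \emph{always} if it holds for all $t$ with $|t| \leq H'$. Here $H'$ starts at $H$ and decreases by at most $1$ each time we deduce something at time $t$ from information about nearby times, as in~\eqref{eq:cell}. None of the arguments below decreases $H'$ by more than $100m$ in total. We also use two symmetries of the setting: time reversal, and \emph{reflection} of the fence, which sends site $j$ to site $n - j$ and the coordinate $x$ to $G - x$.

\begin{lemma}\label{lem:static}
For every $j$, we always have
\begin{gather}
\ell_j(t) \leq s_j + \max_{|s - t| \leq 1} r_j(s), \label{eq:step} \\
\sigma_j - h - \eta \leq r_j(t) \leq \sigma_j, \qquad \sigma_{j+1} - h - \eta \leq \ell_j(t) \leq \sigma_{j+1}. \label{eq:static}
\end{gather}
\end{lemma}

\begin{proof}
Let $x_0$ be the maximum in~\eqref{eq:step}, and suppose that $d = \ell_j(t) - x_0$ is positive. We have $d \leq S < V$, and $\ell_j$ is $V$-Lipschitz. So the triangle with base $x_0$ and tip $(\ell_j(t), t)$ consists of points of holes, and is covered by the helpers of site~$j$. Lemma~\ref{lem:triangle} gives~\eqref{eq:step}. The upper bounds in~\eqref{eq:static} follow from $r_0 = 0$, \eqref{eq:step} and~\eqref{eq:cell} by induction on $j$. The lower bounds are their reflections, since $G - \sigma_{n+1} = -h - \eta$.
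\end{proof}

If no helper of site $j$ visits $x$ during $W(t)$, then $r_j(t) < x$ implies $\ell_j(t) < x$, and $\ell_j(t) > x$ implies $r_j(t) > x$. Combining this with~\eqref{eq:cell}, we obtain a way of carrying bounds from one site to another.

\begin{lemma}\label{lem:transfer}
Suppose that the helpers of sites $j, \dots, j'$ always avoid the point~$x$.
\begin{itemize}
\item If $j' < n$ and always $r_j < x$, then always $r_{j'+1} < x$.
\item If $j > 0$ and always $\ell_{j'} > x$, then always $\ell_{j-1} > x$.
\end{itemize}
\end{lemma}

\subsection{Where the medium agents are}\label{sec:medium}

We write $f \lesssim g$ for $f \leq g + O(mN^4)$, with an absolute constant, and $f \approx g$ when $f \lesssim g \lesssim f$. Since $mN^4 \leq h/K$ and $K$ is large, such errors are negligible compared with any fixed fraction of $h$. The speed and the capacity of a medium agent are $h \pm O(N^4)$.

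During $[-H - 1, H + 1]$ the slow agents together travel a distance $O(m^2 N^3)$, which is less than $N^4$. Call a coordinate $x$ \emph{clean} if no slow agent takes it during this period. Every interval of length $N^4$ contains a clean point. A clean point in a hole must be visited by a medium agent of that site. In particular, at a site without medium agents we always have $\ell_j \lesssim r_j$.

\begin{lemma}\label{lem:confine}
Suppose that site $j$ has $g \geq 1$ medium agents, and that always $r_j \leq x$ and $\ell_j \geq y$. Then $y \lesssim x + gh/2$. If $y \approx x + gh/2$, these agents always stay at positions $\lesssim x + gh/2$.
\end{lemma}

\begin{proof}
We adapt the argument for equal speeds~\cite{CGKK,KK}. Let $w$ be the speed of the leader, and let $\mu_1 \leq \dots \leq \mu_g$ be the sorted positions of the $g$ agents. These functions are $w$-Lipschitz. Choose clean points $z_1, \dots, z_{g+1}$, with $z_1$ exceeding $x$, and $z_{i+1}$ exceeding $z_i + w/2$, by at most $2N^4$.

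Suppose that $z_i < y$ and that $\mu_1, \dots, \mu_{i-1}$ always stay below $z_i$. Then one of the others visits $z_i$ in every window. So $\mu_i \leq z_i$ at some time in every window, and always $\mu_i \leq z_i + w/2 < z_{i+1}$. By induction, $z_{g+1} < y$ is impossible, which is the first claim. If $y \approx x + gh/2$, then $z_g < y$, and the induction gives the second.
\end{proof}

\begin{lemma}\label{lem:distinct}
No two medium agents belong to the same site.
\end{lemma}

\begin{proof}
Let site $j$ have $g \geq 2$ medium agents. By~\eqref{eq:static}, always $r_j \leq \sigma_j$ and $\ell_j \gtrsim \sigma_j + (g - 1)h$. Lemma~\ref{lem:confine} shows that $g = 2$ and that both agents always stay below some clean point $x \approx \sigma_j + h$.

As $m \geq 2$, there is a third medium agent, and by reflection we may assume that it belongs to a site on the right. Let $j' > j$ be the next site with medium agents, and let $g'$ be their number. Lemma~\ref{lem:transfer} gives $r_{j'} < x$ always. But $\sigma_{j'} \approx x + h$, so~\eqref{eq:static} gives $\ell_{j'} \gtrsim x + g'h$ always. This contradicts Lemma~\ref{lem:confine}.
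\end{proof}

Let $j_0 < \dots < j_m$ be the sites of the medium agents, and let $M_i(t)$ be the position of the one at site $j_i$. We have $\sigma_{j_i} \approx ih$, and by~\eqref{eq:static},
\begin{equation}\label{eq:home}
r_{j_i} \lesssim ih \lesssim \ell_{j_i} \quad \text{always}.
\end{equation}
We call $ih$ the \emph{home} of $M_i$. The next lemma says that a medium agent cannot simply stay around its home, as it would in the partition-based strategy.

\begin{lemma}\label{lem:excursion}
For $0 < i < m$, there is a time $t$ with $|t| \leq H/2$ and $M_i(t) \gtrsim (i + 1)h$.
\end{lemma}

\begin{proof}
Take a clean point $x \approx (i + 1)h$ such that always $\ell_{j_{i+1}} > x$. Suppose that $M_i(t) < x$ whenever $|t| \leq H/2$. For the rest of this proof, let $H'$ start at $H/2$. By Lemma~\ref{lem:transfer}, always $r_{j_{i+1}} < x$. So $M_{i+1}$ visits $x$ in every window, and hence always stays above some clean point $x' \approx (i + 1/2)h$.

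By Lemma~\ref{lem:transfer}, always $\ell_{j_i} > x'$. So $M_i$ visits $x'$ in every window, and hence always stays above some clean point $x'' \approx ih$. By Lemma~\ref{lem:transfer} once more, always $\ell_{j_{i-1}} > x''$. Since $r_{j_{i-1}} \lesssim (i - 1)h$, this contradicts Lemma~\ref{lem:confine} with $g = 1$.
\end{proof}

\begin{lemma}\label{lem:spacing}
We have $j_i = 3i$ for all $i$.
\end{lemma}

\begin{proof}
Since $0 \leq j_0$ and $j_m \leq 3m$, it suffices to show that $j_i - j_{i-1} \geq 3$ for $1 \leq i \leq m$. By reflection we may assume that $i < m$. Write $p = j_{i-1}$ and $q = j_i$, and suppose that $q - p \leq 2$. In this proof we subtract $(i - 1)h$ from all coordinates, so that the two homes are $0$ and $h$. We also measure time from a moment at which $M_i \gtrsim 2h$, given by Lemma~\ref{lem:excursion}. All times below are in $[-4, 4]$.

During $W(t)$ we have $M_i \gtrsim 3h/2 - h|t|$. By~\eqref{eq:home}, and because the clean points of the hole must be visited by $M_i$,
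\begin{equation}\label{eq:phi}
r_q(t) \gtrsim \varphi(t), \qquad \text{where } \varphi(t) = \min \{ h, \; 3h/2 - h|t| \}.
\end{equation}

Next we show that $b_q$ moves with an almost fixed rhythm. Call a time \emph{left} if $b_q$ is then at most $(m + 1)h$ to the right of site $q - 1$, and \emph{right} if $b_q$ is then at most $2h$ to the left of site $q$ (in either case it may also be beyond that site). By~\eqref{eq:static}, every window contains times of both kinds. A left time and a right time differ by at least $1/2 - \zeta$, where $\zeta = (m + 3)\varepsilon$. If $\tau$ is of one kind, the window $[\tau - 1/2 + 2\zeta, \tau + 1/2 + 2\zeta]$ therefore contains a time of the other kind in $[\tau + 1/2 - \zeta, \tau + 1/2 + 2\zeta]$. The same holds backwards in time. So left and right times alternate at intervals $1/2 \pm O(\zeta)$, and there is $\theta \in [-1/2, 1/2]$ such that all left times are within $O(\zeta)$ of $\theta + \mathbb{Z}$. By time reversal, assume that $\theta \geq 0$.

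The minimum defining $\ell_{q-1}(t)$ is attained at a left time. By~\eqref{eq:half}, \eqref{eq:phi} and $\zeta h = O(mN^4)$,
\begin{equation}\label{eq:slots}
\ell_{q-1}(t) \gtrsim \min \{\, \varphi(\theta + u) : u \in \mathbb{Z}, \ |\theta + u - t| \leq 0.51 \,\}.
\end{equation}
Note that $\varphi(\theta) = h$ and $\varphi(\theta \pm 1) = (1/2 \mp \theta)h$. If $q - p = 2$, site $q - 1$ has no medium agent, so $r_{q-1} \gtrsim \ell_{q-1}$, and~\eqref{eq:cell} turns bounds on $\ell_{q-1}$ into bounds on $\ell_p$. If $q - p = 1$, then $\ell_p = \ell_{q-1}$. Fix a clean point $z \approx 0$ such that always $r_p < z$. We distinguish two cases.

\medskip\noindent\textbf{Case I: $\theta \geq 1/4$.}
By~\eqref{eq:slots}, $\ell_{q-1} \gtrsim 3h/4$ on $[\theta - 1.45, \theta + 0.45]$. Hence $\ell_p \gtrsim 3h/4$ on $I = [\theta - 0.95, \theta - 0.05]$. In every window centred in $I$, the agent $M_{i-1}$ must then visit both $z$ and a point $\approx 3h/4$. Let it visit $z$ at a time $s \in W(\theta - 1/2)$, and take $t \in I$ with $|t - s| \leq 0.05$. Throughout $W(t)$ we have $M_{i-1} \lesssim 0.55h$, a contradiction.

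\medskip\noindent\textbf{Case II: $\theta < 1/4$.}
By~\eqref{eq:slots}, $\ell_{q-1} \gtrsim h/4$ on $[\theta - 1.45, \theta + 1.45]$, and $\ell_{q-1}(\theta) \gtrsim h$. Hence $\ell_p \gtrsim h/4$ on $[\theta - 0.95, \theta + 0.95]$, and $\ell_p(t) \gtrsim h$ for some $t \in W(\theta)$. So $M_{i-1}$ visits $z$ in both $W(t - 1/4)$ and $W(t + 1/4)$. Every time in $W(t)$ is within $3/4$ of one of these two visits, so $M_{i-1} \lesssim 3h/4$ throughout $W(t)$. But it must visit a point $\approx h$ in this window, a contradiction.
\end{proof}

\begin{lemma}\label{lem:away}
Every medium agent is at distance $\gtrsim h$ from its home at some time $t$ with $|t| \leq H/2 + 2$.
\end{lemma}

\begin{proof}
For $0 < i < m$ this is Lemma~\ref{lem:excursion}. At a time when $M_1 \gtrsim 2h$, we have $r_3 \gtrsim h$, as in~\eqref{eq:phi}. Sites $1$ and $2$ have no medium agents, so three applications of~\eqref{eq:cell} give a time at most $3/2$ away at which $\ell_0 \gtrsim h$. In the window centred there, $M_0$ visits a point $\approx h$. The claim for $M_m$ follows by reflection.
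\end{proof}

\subsection{Where the slow agents are}\label{sec:slow}

Let $c$ be the site of the leader, whose home is $\approx \sigma_c$. By Lemma~\ref{lem:away}, there is a time $t^*$ such that the leader is at distance at least $h/10$ from $\sigma_c$ throughout $[t^* - 3/4, t^* + 3/4]$. The other helpers have total capacity only $mh = G + \eta$, and we now show that around this time they can waste almost none of it.

\begin{lemma}\label{lem:leader}
The leader is the only helper of site $c$, and
\[
\sigma_c - \eta \leq \ell_c(t^*) \leq r_c(t^*) \leq \sigma_c .
\]
\end{lemma}

\begin{proof}
Let $Z = s_c - h < N^4$ be the total capacity of the slow agents of site $c$. By~\eqref{eq:static}, always $r_c \leq \sigma_c$ and $\ell_c \geq \sigma_c + Z - \eta$. Suppose that $Z \geq 1$. Then these slow agents visit all of $[\sigma_c, \sigma_c + Z - \eta]$ in each window $W(t)$ with $|t - t^*| \leq 1/4$. Lemma~\ref{lem:triangle}(b) gives $Z - \eta \leq Z - 1/V$, which is false. So $Z = 0$.

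If the hole at site $c$ at time $t^*$ were nonempty, its closure would meet $[\sigma_c - \eta, \sigma_c]$. The leader does not go there during $W(t^*)$, so the hole is empty.
\end{proof}

\begin{lemma}\label{lem:tight}
Let $j < c$ be a site with at least one helper. There is a time $t_j$ with $|t_j - t^*| \leq 5m$ such that
\begin{enumerate}
\item[(i)] every helper of site $j$ visits $[\sigma_j, \sigma_{j+1}]$ during $[t_j - 1, t_j + 1]$, and
\item[(ii)] in one of the windows $W(t_j \pm 1/4)$, no helper of site $j$ visits $\sigma_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:leader}, $r_c(t^*) \geq \sigma_c - \eta$. If $r_{j+1} \geq \sigma_{j+1} - \eta$ at some time, then~\eqref{eq:cell} gives a time $t_j$ at most $1/2$ away with $\ell_j(t_j) \geq \sigma_{j+1} - \eta$. By~\eqref{eq:step}, $r_j \geq \sigma_j - \eta$ at some time within $1$ of $t_j$. This defines $t_j$ for all $j < c$ by downward induction.

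Now let $s_j > 0$. Since always $r_j \leq \sigma_j$, the helpers of site $j$ cover the triangle with base $\sigma_j$ and tip $(\ell_j(t_j), t_j)$. Its width $d$ satisfies $s_j - 1/V < s_j - \eta \leq d \leq s_j$. So neither (a) nor (b) of Lemma~\ref{lem:triangle} holds.
\end{proof}

\begin{lemma}\label{lem:group}
If $j < c$ is the site of a medium agent, then $s_j + s_{j+1} + s_{j+2} \leq h$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:spacing}, $j + 3 \leq c$, and sites $j + 1$ and $j + 2$ have only slow agents. By Lemma~\ref{lem:tight}(i), each of these agents is at some time at a position at least $\sigma_{j+1} \approx \sigma_j + h$. As it travels less than $N^4$, it always avoids $\sigma_j$.

Suppose that the sum exceeds $h$. Capacities are integers, so~\eqref{eq:static} gives
\[
\ell_{j+2} \geq \sigma_{j+3} - h - \eta \geq \sigma_j + 1 - \eta > \sigma_j \quad \text{always}.
\]
By Lemma~\ref{lem:transfer}, always $\ell_j > \sigma_j$. Since also $r_j \leq \sigma_j$, the point $\sigma_j$ is always in the closure of the hole at site $j$, and the helpers of that site visit it in every window. This contradicts Lemma~\ref{lem:tight}(ii).
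\end{proof}

By reflection, $s_{j-2} + s_{j-1} + s_j \leq h$ whenever $j > c$ is the site of a medium agent. These $m$ triples of sites, together with site $c$, partition the set of all sites. They divide the helpers into $m + 1$ classes, each with exactly one medium agent and with total capacity at most $h$. The capacities sum to $(m + 1)h$, so every class is a team. This completes the proof of Theorem~\ref{thm:no}.

\section{Final remarks}

\paragraph{What the hardness depends on.}
In the positive instances of our reduction, the strategy is periodic and each agent changes its velocity a bounded number of times per period. In the negative instances, every strategy fails within $O(k)$ units of time. So the difficulty does not come from long periods or intricate trajectories, and it persists if we allow only such periodic strategies, or ask for patrolling only over a time horizon proportional to~$k$. Theorem~\ref{thm:main} also applies to the weighted setting of~\cite{KK}, which contains ours as a special case.

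\paragraph{Related work.}
Earlier hardness results for patrolling use more structure in the input. Pasqualetti, Franchi and Bullo~\cite{PFB} show NP-hardness on general graphs, and give a polynomial-time algorithm for identical agents on a path. Kawamura and Soejima~\cite{KS} prove NP-hardness for problems related to patrolling a single point, where each agent must let a prescribed time pass between its visits. The related pinwheel scheduling problem, in which each task has its own deadline, was recently shown to be NP-hard~\cite{KM} and then PSPACE-complete~\cite{FKM}. In fence patrolling the terrain is a segment, all points have the same deadline, and the agents differ only in speed.

\paragraph{Open problems.}
We have not shown that the problem belongs to NP, and we do not know whether it is decidable; the algorithm of~\cite{KS} only approximates the optimum. The relative gap in our reduction is inverse polynomial, so Theorem~\ref{thm:main} does not exclude a polynomial-time approximation scheme. It would also be interesting to know whether the problem stays hard on a segment when the number of distinct speeds is bounded, and whether the same method works for a circular fence.

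\end{document}
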